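\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\TT{\mathbb T}
\def\EE{\mathbf E}\def\PP{\mathbf P}\def\QQ{\mathbf Q}
\def\mcM{\mathcal M}\def\mcT{\mathcal T}\def\mcF{\mathcal F}
\def\mcG{\mathcal G}\def\mcS{\mathcal S}\def\mcV{\mathcal V}
\def\mcB{\mathcal B}\def\mcL{\mathcal L}\def\mcD{\mathcal D}
\def\mcR{\mathcal R}
\def\HS{\mathrm{HS}}\def\id{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\title{Minimax testing of the equality of two signals\\ up to an unknown deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

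\begin{document}
\maketitle

\begin{abstract}
Two functions of Sobolev smoothness $s$ on a compact $d$-dimensional manifold are observed in Gaussian white noise of level $\sigma$. We test whether one is obtained from the other by an unknown deformation from a given class. For shifts of a curve, the known upper and lower bounds on the separation rate differ by a logarithmic factor. We prove that this factor is necessary. More generally, for every compact group of isometries of positive dimension, we show that the minimax rate is $(\sigma^4\log\sigma^{-1})^{s/(4s+d)}$, find the exact separation constant, and attain it without knowing the smoothness. For nonrigid deformations of the torus with H\"older smoothness $\beta>1+d/2$, the price of the unknown deformation is polynomial and two regimes appear. If $\beta\ge 2s-1$, the minimax rate is $\sigma^{4s/(4s+d+d/\beta)}$. If $s\le\beta<2s-1$, it is $\sigma^{2\beta/(2\beta+d)}$ up to a logarithmic factor.
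\end{abstract}

\section{Introduction}

\subsection{Problem statement}

Let $\mcM$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $d\ge1$. The main examples are the circle, the torus and the sphere. We observe
\begin{equation}\label{model}
X=f+\sigma\xi,\qquad Y=g+\sigma\xi',
\end{equation}
where $f,g\in L_2(\mcM)$ are unknown, $\xi$ and $\xi'$ are independent Gaussian white noises, and $\sigma>0$ is known. The law of $(X,Y)$ is denoted by $\PP_{f,g}$. Given a class $\mcT$ of diffeomorphisms of $\mcM$, we put
$$
U_\tau f=f\circ\tau,\qquad \mcD(f,g)=\inf_{\tau\in\mcT}\|g-U_\tau f\|,
$$
where $\|\cdot\|$ is the $L_2$-norm. Methods for registering curves and images rest on the assumption $\mcD(f,g)=0$. We ask how small a departure from this assumption can be detected.

Let $\Delta$ be the Laplace--Beltrami operator, $\Lambda=(I-\Delta)^{1/2}$, and $\Sigma=\{f:\|\Lambda^sf\|\le L\}$ with $s,L>0$. The null hypothesis and the alternative are
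$$
\mcF_0=\{(f,g)\in\Sigma^2:\mcD(f,g)=0\},\qquad
\mcF_1(\rho)=\{(f,g)\in\Sigma^2:\mcD(f,g)\ge\rho\}.
$$
Neither signal is known under the null, and neither is the deformation. The cumulative error of a test $\phi$ and the minimax error are
$$
\gamma_\sigma(\rho,\phi)=\sup_{\mcF_0}\PP_{f,g}(\phi=1)+\sup_{\mcF_1(\rho)}\PP_{f,g}(\phi=0),
\qquad \gamma_\sigma(\rho)=\inf_\phi\gamma_\sigma(\rho,\phi).
$$

\subsection{Background on separation rates and constants}

All limits are taken as $\sigma\to0$. We call $r_\sigma$ a minimax rate if, for each $\gamma\in(0,1)$, there are $a',a''>0$ such that $\liminf\gamma_\sigma(a'r_\sigma)\ge\gamma$ and $\limsup\gamma_\sigma(a''r_\sigma)\le\gamma$. We call $C^*$ the exact separation constant if $\gamma_\sigma(ar_\sigma)\to1$ for all $a<C^*$ and $\gamma_\sigma(ar_\sigma)\to0$ for all $a>C^*$. A test achieving the latter convergence is sharp-optimal.

Two benchmarks are useful. When $\mcT=\{\id\}$, the problem is one of signal detection and the rate is $\sigma^{4s/(4s+d)}$ \citep{IS03}. Estimating both signals and comparing the estimates gives the slower rate $\sigma^{2s/(2s+d)}$.

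\subsection{Overview of the main contributions}

Suppose first that $\mcT$ is a compact group of isometries of dimension $m\ge1$. Let $v=\omega_d\vol(\mcM)/(2\pi)^d$, where $\omega_d$ is the volume of the unit ball of $\RR^d$. We prove that the minimax error passes from one to zero at
\begin{equation}\label{rstar}
r_\sigma^*=C^*\big(\sigma^4\log\sigma^{-1}\big)^{\frac{s}{4s+d}},\qquad
C^*=\Big(\frac{8s+2d}{d}\Big)^{\frac12}L^{\frac d{4s+d}}
\Big(\frac{4md^2v}{(2s+d)(4s+d)^2}\Big)^{\frac s{4s+d}}.
\end{equation}
This holds for every $s>0$. The group need not be commutative, and it enters only through its dimension. A single test attains $r^*_\sigma$ for all $(s,L)$ in a compact set. Thus the iterated logarithm that adaptation costs in signal detection \citep{Spok96} is absent here.

Suppose next that $\mcT$ is a H\"older ball of diffeomorphisms of the torus, with smoothness $\beta>1+d/2$ and $\beta\ge s$. We obtain the rate
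\begin{equation}\label{rnon}
r_\sigma=\sigma^{\frac{4s}{4s+d+d/\beta}}\vee\sigma^{\frac{2\beta}{2\beta+d}}.
\end{equation}
The first term dominates when $\beta\ge2s-1$, and our bounds then match up to constants. Otherwise they match up to a power of $\log\sigma^{-1}$.

Both (\ref{rstar}) and the first term of (\ref{rnon}) are of order $K^{-s}$, where $K^{-2s}\asymp\sigma^2(K^dH)^{1/2}$ and $H$ is the metric entropy of $\mcT$ at scale $1/K$.

\subsection{Relation to previous work}

Comparison of curves up to a transformation goes back at least to \citet{HM90}; see \citet{RL98} for nonrigid warping. The closest work is \citet{Col12}, who studied our testing problem for shifts on the circle. He showed that a generalized likelihood ratio test and an adaptive version of it attain the rate $(\sigma^4\log\sigma^{-1})^{s/(4s+1)}$. His lower bound is $\sigma^{4s/(4s+1)}$, and he left open whether the logarithm is needed. \citet{CoD15} obtained the null distribution of a related test. To our knowledge the gap has remained open, and neither exact constants nor minimax rates for nonrigid deformations were known.

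Our starting point is the method of \citet{CD13} for testing that a nonnegative quadratic functional vanishes, which develops ideas of \citet{Pin80} and \citet{Erm90}. One solves a saddle point problem whose two components are the weights of an unbiased quadratic statistic and the variances of a least favorable Gaussian prior. Comminges and Dalalyan mention registration as a motivation for testing equality of norms, which is only a necessary condition for $\mcD(f,g)=0$ under shifts. Our null hypothesis is the union over $\tau$ of the kernels of the functionals $\|g-U_\tau f\|^2$, and both components of the saddle point have to be modified. In the lower bound, the mixture is placed on the null hypothesis. In the upper bound, the weights are altered on a subspace selected from a small deterministic family.

Several tools are borrowed from elsewhere. Gaussian signals with hidden cyclic shifts appear in the analysis of multi-reference alignment by \citet{RBO21}. Truncated second moments are classical \citep{IS03} and were used to detect correlation under a hidden permutation by \citet{WXY23}. Our family of subspaces is built from an energy increment argument in the manner of \citet{FK99} and from the matrix multiplicative weights argument, as used by \citet{ACHKN18}. The prior on nonrigid deformations plays the role of the unpredictable paths in \citet{ACHZ08}, and its analysis follows the moment method for local times of \citet{Ber73}. The second term of (\ref{rnon}) has a counterpart in the infimum tests of \citet{BN13}, and its lower bound uses moment matching as in \citet{LNS99} and \citet{JN02}.

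\subsection{Organization}

Section~\ref{sec2} treats groups of isometries and Section~\ref{sec3} gives examples. Section~\ref{sec4} treats nonrigid deformations. Section~\ref{sec5} lists what remains open. All proofs are in the Appendix.

\section{Minimax testing for groups of isometries}\label{sec2}

Throughout this section we assume:
\begin{itemize}
\item[]{\bf[C1]} $\mcT$ is a closed subgroup of the isometry group of $\mcM$.
\item[]{\bf[C2]} Its dimension $m$ as a Lie group is at least one.
\end{itemize}
The operators $U_\tau$ are then orthogonal and commute with $\Lambda$.

\subsection{Additional notation}

For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_\HS$ the Hilbert--Schmidt norm. The orthogonal projector on a subspace $V$ is $\Pi_V$. We write $d_\mcM$ for the geodesic distance and $d_\infty(\tau,\tau')=\sup_xd_\mcM(\tau x,\tau'x)$. The letters $c,C$ denote positive constants that do not depend on $\sigma$, $f$ or $g$, and $\sigma$ is always small enough. In this section and its proofs, constants and $o(\cdot)$ terms are uniform over $(s,L)$ in compact subsets of $(0,\infty)^2$.

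We set $\ell=\log\sigma^{-1}$, $\eta=1/\log\ell$ and
$$
K=\Big(\frac{L^4(2s+d)(4s+d)^2}{4md^2v\,\sigma^4\ell}\Big)^{\frac1{4s+d}},\qquad
b=L^2K^{-2s},\qquad H=m\log K,\qquad W=\big(I-(\Lambda/K)^{2s}\big)_+.
$$
By Weyl's law, the number of eigenvalues of $\Lambda$ below $k$ is equivalent to $vk^d$. Hence
\begin{equation}\label{weyl}
\Tr W\sim\frac{2s\,vK^d}{2s+d},\qquad \Tr W^2\sim\frac{8s^2vK^d}{(2s+d)(4s+d)}.
\end{equation}
Since $H\sim4m\ell/(4s+d)$, the definition of $K$ gives
\begin{equation}\label{calib}
\sigma^2\sqrt{2H}\,\|W\|_\HS\sim\frac{4s}d\,b,\qquad
(r_\sigma^*)^2=2b+\frac{8s}d\,b,\qquad \sigma^2K^{d/2}\asymp b\,\ell^{-1/2}.
\end{equation}
Let $E$ be spanned by the eigenfunctions of $\Lambda$ with eigenvalue at most $K/\eta$. Put $P=\Pi_E$ and $N=\dim E\asymp(K/\eta)^d$. Our tests use only $PX$ and $PY$, so in their analysis $\xi$ and $\xi'$ denote standard Gaussian vectors of $E$. Finally, $\mcG$ is a maximal $(K\ell)^{-1}$-separated subset of $(\mcT,d_\infty)$, and $\bar\tau$ is a point of $\mcG$ nearest to $\tau$. One has $|\mcG|\asymp(K\ell)^m$, see Appendix~\ref{tools}, so that $\log|\mcG|\sim H$.

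\subsection{Quadratic statistics and their fluctuations}

\begin{definition}
For a symmetric operator $B$ with $0\le B\le P$, the quadratic statistic with filter $B$ is
$$
S_B(\tau)=\big\langle B(PY-U_\tau PX),\,PY-U_\tau PX\big\rangle-2\sigma^2\Tr B,\qquad\tau\in\mcT.
$$
\end{definition}

Write $\delta_\tau=g-U_\tau f$, $\zeta_\tau=\xi'-U_\tau\xi$ and $Z_B(\tau)=\langle B\zeta_\tau,\zeta_\tau\rangle-2\Tr B$. Then
\begin{equation}\label{decomp}
S_B(\tau)=\langle B\delta_\tau,\delta_\tau\rangle+2\sigma\langle B\delta_\tau,\zeta_\tau\rangle+\sigma^2Z_B(\tau).
\end{equation}
We shall reject the null hypothesis when every $\tau$ is refuted by some statistic. Under the null, only the true $\tau$ matters. Under the alternative, the noise must be controlled at all $\tau$ simultaneously.

\begin{proposition}\label{prop1}
Let $B\in\{W,P\}$ and let $\mcS\subset\mcG$ be nonempty and nonrandom. With probability tending to one, uniformly in $\mcS$, all $\tau\in\mcT$ with $\bar\tau\in\mcS$ satisfy
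\begin{align*}
\langle\xi',U_\tau B\xi\rangle&\le\|B\|_\HS\big(\sqrt{2\log|\mcS|}+\log\ell\big),\\
Z_B(\tau)&\ge-2\|B\|_\HS\big(\sqrt{2\log|\mcS|}+2\log\ell\big).
\end{align*}
\end{proposition}

For $B=W$ and $\mcS=\mcG$, this accounts for the term $8sb/d$ in $(r_\sigma^*)^2$. The remaining term $2b$ is a bias.

\subsection{A sharp-optimal test}

The filter $W$ satisfies
$$
\langle W\delta,\delta\rangle\ge\|\delta\|^2-K^{-2s}\|\Lambda^s\delta\|^2,
$$
with equality when the squared Fourier coefficients of $\delta$ are proportional to the eigenvalues of $W$. This pair of weights and squared coefficients is the saddle point of \citet[Proposition~3]{CD13} for the squared norm. However, $\|\Lambda^s\delta_\tau\|^2$ can be as large as $4L^2$, which gives a bias of $4b$ instead of $2b$. The excess arises when $g$ and $U_\tau f$ are negatively correlated. For nearly periodic signals, this can happen at very many $\tau$.

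The next result shows that negative correlation at many $\tau$ is always carried by a small subspace, and that this subspace can be taken from a short list fixed in advance. Put $n_0=\ell^{7m+6}$.

\begin{proposition}\label{prop2}
There is a family $\mcV$ of subspaces of $E$, with $\log|\mcV|\le\ell^3$ and $\dim V\le K^d\ell^{-4}$ for all $V\in\mcV$, having the following property. For all $u,w\in E$ of norm at most one, some $V\in\mcV$ satisfies
$$
\big|\big\{\tau\in\mcG:\langle(I-\Pi_V)w,U_\tau u\rangle<-4\eta\big\}\big|<n_0.
$$
\end{proposition}

We remove the shrinkage on these subspaces. Let $F=(P-W)^{1/2}$ and
$$
\mcB=\{P\}\cup\{W+F\Pi_VF:V\in\mcV\},\qquad
\phi_{s,L}=\mathbf 1\Big\{\min_{\tau\in\mcT}\max_{B\in\mcB}S_B(\tau)>b\,\ell^{-1/4}\Big\}.
$$

\begin{theorem}\label{thm1}
Assume {\bf[C1]} and {\bf[C2]}. For all $f,g\in L_2(\mcM)$ with $\mcD(f,g)=0$,
$$
\PP_{f,g}(\phi_{s,L}=1)\le3\exp(-\ell^{1/4}).
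$$
Moreover, $\gamma_\sigma(ar_\sigma^*,\phi_{s,L})\to0$ for every $a>1$.
\end{theorem}

The type I error is smaller than any negative power of $\ell$, which leaves room for adaptation.

\begin{corollary}\label{cor1}
Fix a compact rectangle in $(0,\infty)^2$. There is a test $\phi$, not depending on $(s,L)$, such that for every $a>1$ we have $\gamma_\sigma(ar_\sigma^*,\phi)\to0$ uniformly over $(s,L)$ in this rectangle.
\end{corollary}

\subsection{Lower bound}

\begin{theorem}\label{thm2}
Assume {\bf[C1]} and {\bf[C2]}. Then $\gamma_\sigma(ar_\sigma^*)\to1$ for every $a\in(0,1)$.
\end{theorem}

The proof uses the other half of the saddle point. Under both hypotheses, $f$ and $g$ are Gaussian with covariance proportional to $W$. They are independent under the alternative, whereas under the null $g=U_\tau f$ for a random $\tau$. Each of $X$ and $Y$ thus has the same law under the two hypotheses, and a test has to find one weak correlation among about $K^m$ candidates.

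\begin{remark}\label{rem1}
Theorem~\ref{thm1} needs no smoothness under the null, while Theorem~\ref{thm2} holds with it. The threshold is therefore the same in the two formulations. The proofs also apply unchanged to centered functions on the circle $\RR/2\pi\ZZ$ with $\Lambda=(-\Delta)^{1/2}$. Indeed, they use only that $\Lambda$ is a function of $\Delta$, obeys Weyl's law, and satisfies $\Lambda\ge I$ and $\Lambda^2\ge-\Delta$.
\end{remark}

\section{Examples}\label{sec3}

\subsection{The shifted curve model}

Suppose that we observe $X_j=c_j+\sigma\xi_j$ and $Y_j=c_j'+\sigma\xi_j'$ for $j\ge1$, where the real and imaginary parts of the noise variables are independent standard Gaussians. Both sequences satisfy $\sum_jj^{2s}|c_j|^2\le L^2$, and $\mcD^2=\min_t\sum_j|c_j'-e^{ijt}c_j|^2$. This is the problem of \citet{Col12}. By Remark~\ref{rem1}, our results apply with $d=m=1$ and $v=2$:
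$$
r_\sigma^*=(8s+2)^{\frac12}L^{\frac1{4s+1}}\Big(\frac{8\,\sigma^4\log\sigma^{-1}}{(2s+1)(4s+1)^2}\Big)^{\frac s{4s+1}}.
$$
In particular, the logarithm in Collier's upper bound cannot be removed.

\subsection{Translations and rotations of images}

For translations of $(\RR/2\pi\ZZ)^d$, formula (\ref{rstar}) holds with $m=d$ and $v=\omega_d$. Allowing reflections of the axes as well does not change it. For rotations of the unit sphere of $\RR^3$ we have $d=2$, $m=3$ and $v=1$, so that
$$
r_\sigma^*=(4s+2)^{\frac12}L^{\frac1{2s+1}}\Big(\frac{6\,\sigma^4\log\sigma^{-1}}{(s+1)(2s+1)^2}\Big)^{\frac s{4s+2}}.
$$
Knowing the axis of the rotation reduces $m$ to one and divides the threshold by $3^{s/(4s+2)}$.

\section{Minimax testing for nonrigid deformations}\label{sec4}

We now take $\mcM=\TT^d=\RR^d/\ZZ^d$ and replace the group structure by two conditions.
\begin{itemize}
\item[]{\bf[D1]} The elements of $\mcT$ are $C^1$ diffeomorphisms whose Jacobian determinants are uniformly bounded away from zero.
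\item[]{\bf[D2]} For every $\epsilon\in(0,1]$, the space $(\mcT,d_\infty)$ contains an $\epsilon$-net of cardinality at most $\exp(C\epsilon^{-d/\beta})$.
\end{itemize}
Let $[w]_\beta$ be the largest H\"older constant, with exponent $\beta-\lceil\beta\rceil+1$, of the partial derivatives of $w$ of order $\lceil\beta\rceil-1$. For $\beta>1$ and $R>0$ we define
$$
\mcT_\beta(R)=\Big\{\id+u:\ u\text{ is }\ZZ^d\text{-periodic},\ \max_i[u_i]_\beta\le R,\ \sup|u|\le\tfrac18,\ \sup\|Du\|\le\tfrac12\Big\}.
$$
This class satisfies {\bf[D1]}. Like every bounded subset of $C^\beta$, it satisfies {\bf[D2]} \citep{KT59}.

\subsection{Testing procedure and upper bound on the minimax rate}

In this subsection $r_\sigma$ is given by (\ref{rnon}), $K=r_\sigma^{-1/s}$, and $P$ is the spectral projector of $\Lambda$ on $[0,K]$. Let $\mcG_i$ be a $2^{-i}K^{-1}$-net as in {\bf[D2]}, and let $i_*$ be the least integer $i\ge0$ with $2^{-i}K^{-1}\le r_\sigma$. For $t>0$ we set
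$$
S(\tau)=\|PY-U_\tau PX\|^2-\sigma^2\big(\|P\|_\HS^2+\|U_\tau P\|_\HS^2\big),\qquad
\phi_t=\mathbf 1\Big\{\min_{\tau\in\mcG_{i_*}}S(\tau)>tr_\sigma^2\Big\}.
$$

\begin{theorem}\label{thm3}
Assume {\bf[D1]} and {\bf[D2]} with $\beta\ge s\vee1$ and $\beta>d/2$. There are constants $t,a>0$ such that $\gamma_\sigma(ar_\sigma,\phi_t)\to0$.
\end{theorem}

\subsection{Lower bound on the minimax rate}

\begin{theorem}\label{thm4}
Let $s,L,R>0$.
\begin{enumerate}
\item Suppose that $\beta>1+d/2$, that $\mcT$ satisfies {\bf[D1]} and {\bf[D2]}, and that $\mcT\supset\mcT_\beta(R)$. For every $\gamma<1$ there is $a>0$ such that
$$
\liminf\gamma_\sigma\big(a\,\sigma^{4s/(4s+d+d/\beta)}\big)\ge\gamma.
$$
\item Suppose that $\beta>1$, $\beta\ge s$ and $\mcT=\mcT_\beta(R)$. With $p=2\lceil\beta\rceil+d+2$, there is $a>0$ such that
$$
\gamma_\sigma\big(a\,\sigma^{2\beta/(2\beta+d)}\ell^{-p}\big)\to1.
$$
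\end{enumerate}
\end{theorem}

The first assertion requires a random deformation whose independent copies almost never come within $1/K$ of each other. At the same time, it must distort $f$ so little that $Y$ alone does not reveal it. We achieve both by randomizing at all scales between $K^{-1/\beta}$ and $1$. The second requirement is the source of the condition $\beta>1+d/2$.

\begin{corollary}
Let $\mcT=\mcT_\beta(R)$ with $\beta>1+d/2$. If $\beta\ge2s-1$, the minimax rate is $\sigma^{4s/(4s+d+d/\beta)}$. If $s\le\beta<2s-1$, it is $\sigma^{2\beta/(2\beta+d)}$ up to a factor $\ell^p$.
\end{corollary}

\subsection{Testing the time warping model}

Take $d=1$, signals with one square integrable derivative, and warping functions with a bounded second derivative. Then $s=1$, $\beta=2$, and the minimax rate is $\sigma^{8/11}$. It lies strictly between the rate $\sigma^{4/5}$ for testing $f=g$ and the rate $\sigma^{2/3}$ for estimating the signals.

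\section{Conclusion and outlook}\label{sec5}

An unknown isometry costs a logarithmic factor in the separation rate, with a constant determined by the dimension of the group. An unknown smooth deformation costs a power of the noise level.

Our results for nonrigid deformations leave a logarithmic gap when $s\le\beta<2s-1$, and they do not determine the rate in general when $\beta<s$ or $\beta\le1+d/2$. In the last case the local spectrum of $Y$ may carry useful information on the deformation. On the computational side, the sharp-optimal test scans a number of filters that is quasi-polynomial in $1/\sigma$. We do not know whether $C^*$ can be attained in polynomial time.

\appendix

\section{Proofs of results stated in Section~\ref{sec2}}

\subsection{Standard tools}\label{tools}

\paragraph{Gaussian quadratic forms.} Let $\zeta$ be a standard Gaussian vector and $B$ a symmetric matrix. The log-Laplace transform of $\langle B\zeta,\zeta\rangle-\Tr B$ at $t\in(0,1/(2\|B\|))$ is at most $t^2\|B\|_\HS^2/(1-2t\|B\|)$. Hence \citep[Section~2.4]{BLM13}, for $x>0$,
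\begin{equation}\label{chaos}
\PP\big(\langle B\zeta,\zeta\rangle-\Tr B>2\|B\|_\HS\sqrt x+2\|B\|x\big)\le e^{-x}.
\end{equation}
Applied to $\zeta=(\xi,\xi')$, this gives for any matrix $M$
\begin{equation}\label{bilin}
\PP\big(\langle\xi',M\xi\rangle>\|M\|_\HS\sqrt{2x}+\|M\|x\big)\le e^{-x}.
\end{equation}

\paragraph{Dependence on $\tau$.} Let $f$ be smooth and let $f^\sharp$ be the Hardy--Littlewood maximal function of $|\nabla f|$. Then $|f(x)-f(y)|\le Cd_\mcM(x,y)(f^\sharp(x)+f^\sharp(y))$ and $\|f^\sharp\|\le C\|\nabla f\|$ \citep{HK00}. Under {\bf[C1]} or {\bf[D1]} we have $\|U_\tau\|\le C$, and therefore
\begin{equation}\label{lip}
\|U_\tau f-U_{\tau'}f\|\le C\,d_\infty(\tau,\tau')\|\nabla f\|.
\end{equation}
In the setting of Section~\ref{sec2}, it follows that
\begin{equation}\label{lipP}
\|(U_\tau-U_{\tau'})P\|\le C(K/\eta)\,d_\infty(\tau,\tau').
\end{equation}

\paragraph{Geometry.} The kernel of $e^{t\Delta}$ satisfies $p_t(x,y)\le Ct^{-d/2}\exp(-c\,d_\mcM(x,y)^2/t)$ for $0<t\le1$ \citep{LY86}. Under {\bf[C1]}, $\mcT$ is a compact Lie group acting smoothly, and its Lie algebra is a space of Killing fields \citep[Chapter~II]{Kob72}. For a small field $Z$ in this finite-dimensional space, $d_\infty(\exp Z,\id)\asymp\sup|Z|$. As $d_\infty$ is bi-invariant, its balls of radius $r\le1$ have Haar measure of order $r^m$. Thus $|\mcG|\asymp(K\ell)^m$, and a ball of radius $\ell^6/K$ contains at most $C\ell^{7m}$ points of $\mcG$.

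\paragraph{Discretization.} Let $\mcG'$ be a $\sigma^{10}$-net of $\mcT$ with $\log|\mcG'|\le C\ell$. Both $N$ and $K/\eta$ are at most $\sigma^{-4}$. Hence the event $\Omega_0=\{\|\xi\|\vee\|\xi'\|\le2\sigma^{-2}\}$ has probability tending to one. On $\Omega_0$, for $f,g\in\Sigma$ and $0\le B\le P$, inequality (\ref{lipP}) shows that
$$
P\delta_\tau,\qquad\langle B\delta_\tau,\zeta_\tau\rangle,\qquad Z_B(\tau),\qquad\langle\xi',U_\tau B\xi\rangle
$$
are $C\sigma^{-8}$-Lipschitz in $\tau$. Replacing $\tau$ by a nearest point of $\mcG'$ changes them by at most $C\sigma^2$.

\subsection{Proof of Proposition~\ref{prop1}}

We have $\|B\|\le1$ and $\|B\|_\HS\ge cK^{d/2}$, so $\ell=o(\|B\|_\HS)$. Apply (\ref{bilin}) with $x=\log|\mcS|+\log\ell\le C\ell$. With probability at least $1-1/\ell$,
$$
\max_{\tau\in\mcS}\langle\xi',U_\tau B\xi\rangle\le\|B\|_\HS\big(\sqrt{2\log|\mcS|}+\sqrt{2\log\ell}+o(1)\big).
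$$
There are at most $e^{C\ell}$ pairs $(\tau',\tau'')\in\mcG'\times\mcG$ with $d_\infty(\tau',\tau'')\le2/(K\ell)$. For each of them, (\ref{lipP}) gives $\|(U_{\tau'}-U_{\tau''})B\|_\HS\le C\|B\|_\HS/(\eta\ell)$. By (\ref{bilin}) with $x$ a large multiple of $\ell$, with probability tending to one all these pairs satisfy
$$
\langle\xi',(U_{\tau'}-U_{\tau''})B\xi\rangle\le C\|B\|_\HS/(\eta\sqrt\ell)+C\ell=o(\|B\|_\HS).
$$
Given $\tau$, take $\tau''=\bar\tau$ and let $\tau'$ be a nearest point of $\mcG'$. The first inequality follows on $\Omega_0$.

Since $B$ commutes with $U_\tau$,
$$
Z_B(\tau)=\big(\langle B\xi,\xi\rangle+\langle B\xi',\xi'\rangle-2\Tr B\big)-2\langle\xi',U_\tau B\xi\rangle.
$$
The first term does not depend on $\tau$, is centered, and has variance $4\|B\|_\HS^2$. Chebyshev's inequality completes the proof.

\subsection{Proof of Proposition~\ref{prop2}}

We need three lemmas. The first two show that an average of many $U_\tau$ has few large singular values.

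\begin{lemma}\label{lem1}
For distinct isometries $\tau,\tau'$ and $r>0$, we have $\vol\{x:d_\mcM(\tau x,\tau'x)\le r\}\le Cr/d_\infty(\tau,\tau')$.
\end{lemma}

\begin{proof}
We may assume that $\tau'=\id$, that $r\le r_0$ where $r_0$ is a third of the injectivity radius, and that the set $\mathcal Z$ in question has volume $z>0$. Covering $\mcM$ by finitely many balls of radius $r_0/2$, we find $x_0\in\mathcal Z$ with $\vol(\mathcal Z\cap B(x_0,r_0))\ge cz$.

Let $O$ be the differential of $\tau$ at $x_0$, followed by parallel transport back to $x_0$ along the minimizing geodesic. It is an orthogonal map of the tangent space at $x_0$. We have $\tau(\exp_{x_0}w)=\exp_{\tau x_0}(d\tau\,w)$, and the exponential map is Lipschitz on compact subsets of the tangent bundle. Hence
\begin{equation}\label{expo}
d_\mcM\big(\tau(\exp_{x_0}w),\exp_{x_0}(Ow)\big)\le Cr\qquad\text{for }|w|\le\operatorname{diam}\mcM.
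\end{equation}
As $\exp_{x_0}$ is bi-Lipschitz on $\{|w|\le r_0\}$, we get $|Ow-w|\le Cr$ on a subset of this ball of measure at least $cz$. If $O\ne I$, that subset lies in a slab of width $Cr/\|O-I\|$. In all cases $\|O-I\|\le Cr/z$. Using (\ref{expo}) again, $d_\infty(\tau,\id)\le Cr+C\|O-I\|\le Cr/z$.
\end{proof}

\begin{lemma}\label{lem2}
Let $\mcS\subset\mcG$ with $|\mcS|\ge n_0$, and let $U_\mcS=|\mcS|^{-1}\sum_{\tau\in\mcS}U_\tau P$. Then $\|U_\mcS\|_\HS^2\le K^d\ell^{-5}$.
\end{lemma}

\begin{proof}
With $t=(\eta/K)^2$ we have $P\le e\cdot e^{t\Delta}$, so
$$
\|U_\mcS\|_\HS^2\le\frac e{|\mcS|^2}\sum_{\tau,\tau'\in\mcS}\int p_t(\tau x,\tau'x)\,dx.
$$
By the heat kernel bound and Lemma~\ref{lem1}, each integral is at most $Ct^{-d/2}\min\{1,\sqrt t/d_\infty(\tau,\tau')\}$. The minimum is at most $\ell^{-6}$ when $d_\infty(\tau,\tau')\ge\ell^6/K$. The other pairs form a fraction at most $C\ell^{7m}/n_0=C\ell^{-6}$ of all pairs. The total is at most $C(K/\eta)^d\ell^{-6}\le K^d\ell^{-5}$.
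\end{proof}

The third lemma is the multiplicative weights argument credited in the Introduction.

\begin{lemma}\label{lem3}
There is a set $\mcR$ of functions on $\mcG$, with $\log|\mcR|\le C\eta^{-2}\ell^2$, such that for all $u,w\in E$ of norm at most one, some $h\in\mcR$ satisfies $\max_{\tau\in\mcG}|h(\tau)-\langle w,U_\tau u\rangle|\le\eta$.
\end{lemma}

\begin{proof}
On $E\times E\times\RR$ define the symmetric contractions $\hat U_\tau(x,y,t)=(U_\tau y,U_\tau^*x,0)$. Choose $z_0$ so that $z=(w/\sqrt2,u/\sqrt2,z_0)$ is a unit vector. Then $\langle z,\hat U_\tau z\rangle=\langle w,U_\tau u\rangle$. For symmetric $A$ put
$$
h_A(\tau)=\Tr(\hat U_\tau e^A)/\Tr e^A,\qquad \Phi(A)=\log\Tr e^A-\langle z,Az\rangle\ge0.
$$
For $|\theta|\le1$, the Golden--Thompson inequality $\Tr e^{A+A'}\le\Tr(e^Ae^{A'})$ and the bound $e^{\theta\hat U_\tau}\le(1+\theta^2)I+\theta\hat U_\tau$ yield
$$
\Phi(A+\theta\hat U_\tau)\le\Phi(A)+\theta\big(h_A(\tau)-\langle w,U_\tau u\rangle\big)+\theta^2.
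$$
If $h_A$ errs by more than $\eta$ at $\tau$, one of the choices $\theta=\pm\eta/2$ decreases $\Phi$ by at least $\eta^2/4$. Starting from $\Phi(0)=\log(2N+1)$, this can be repeated at most $4\eta^{-2}\log(2N+1)$ times. Let $\mcR$ consist of all $h_A$ with $A$ a sum of at most that many terms $\pm\frac\eta2\hat U_\tau$, $\tau\in\mcG$. The bound on $|\mcR|$ follows from $\log N\vee\log|\mcG|\le C\ell$.
\end{proof}

We now define $\mcV$. For $h\in\mcR$ let $\mcS_h=\{\tau\in\mcG:h(\tau)\le-3\eta\}$. When $|\mcS_h|\ge n_0$, let $E_h$ be spanned by the left singular vectors of $U_{\mcS_h}$ with singular value greater than $\eta$. By Lemma~\ref{lem2}, $\dim E_h\le\eta^{-2}K^d\ell^{-5}$. Let $\mcV$ be the family of all sums of at most $\eta^{-2}$ spaces $E_h$, including $\{0\}$. Then $\log|\mcV|\le C\eta^{-4}\ell^2\le\ell^3$, and all dimensions are at most $\eta^{-4}K^d\ell^{-5}\le K^d\ell^{-4}$.

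Fix $u,w$ and start from $V_0=\{0\}$. Given $V_i$, put $w_i=(I-\Pi_{V_i})w$ and let $h\in\mcR$ be given by Lemma~\ref{lem3} for $(u,w_i)$. If $|\mcS_h|<n_0$, then $V=V_i$ has the required property, because $\langle w_i,U_\tau u\rangle<-4\eta$ implies $\tau\in\mcS_h$.

Otherwise, averaging over $\mcS_h$ gives $\langle w_i,U_{\mcS_h}u\rangle\le-2\eta$. Since $\|(I-\Pi_{E_h})U_{\mcS_h}\|\le\eta$ and $\|U_{\mcS_h}\|\le1$, this forces $\|\Pi_{E_h}w_i\|\ge\eta$. Setting $V_{i+1}=V_i+E_h$, we obtain
$$
\|w_{i+1}\|^2=\|w_i\|^2-\|\Pi_{V_{i+1}}w_i\|^2\le\|w_i\|^2-\eta^2.
$$
This can happen at most $\eta^{-2}$ times, so the procedure stops at an element of $\mcV$.

\subsection{Proof of Theorem~\ref{thm1}}

For fixed $\tau$, the vector $\zeta_\tau/\sqrt2$ is standard Gaussian. For $V\in\mcV$ we have $\|F\Pi_VF\|_\HS^2\le K^d\ell^{-4}$. By (\ref{chaos}) and (\ref{calib}), for fixed $\tau$ and $V$, with probability at least $1-2e^{-3\ell^3}$,
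\begin{equation}\label{ZV}
\sigma^2|Z_{F\Pi_VF}(\tau)|\le C\sigma^2\big(K^{d/2}\ell^{-1/2}+\ell^3\big)\le Cb/\ell.
\end{equation}

\paragraph{Evaluation of the type I error.} If $\mcD(f,g)=0$, compactness of $\mcT$ gives $\tau_0$ with $\delta_{\tau_0}=0$. Then $S_B(\tau_0)=\sigma^2Z_B(\tau_0)$, which is linear in $B$. For each $B\in\{W,P\}$, inequality (\ref{chaos}) with $x=\ell^{1/4}$ shows that, with probability at least $1-\exp(-\ell^{1/4})$,
$$
\sigma^2Z_B(\tau_0)\le C\sigma^2(K/\eta)^{d/2}\ell^{1/8}\le Cb\,\eta^{-d/2}\ell^{-3/8}=o(b\,\ell^{-1/4}).
$$
Together with (\ref{ZV}) at $\tau_0$ and a union bound over $\mcV$, this proves the first claim.

\paragraph{Evaluation of the type II error.} Let $(f,g)\in\mcF_1(ar_\sigma^*)$. All bounds below are uniform in $(f,g)$. For every $\tau$,
\begin{equation}\label{tail}
\|\delta_\tau\|^2-\|P\delta_\tau\|^2\le4L^2(\eta/K)^{2s}=o(b).
\end{equation}
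Since $F^2\le(\Lambda/K)^{2s}$, the vectors $u=Ff/\sqrt b$ and $w=Fg/\sqrt b$ have norm at most one. Let $V$ be given by Proposition~\ref{prop2}, and let $\mcS$ be the corresponding exceptional set, so that $|\mcS|<n_0$. Neither is random. Put $B_0=W+F\Pi_VF=P-F(I-\Pi_V)F$.

If $\bar\tau\notin\mcS$, then (\ref{lipP}) gives $\langle(I-\Pi_V)w,U_\tau u\rangle\ge-4\eta-C/(\eta\ell)\ge-5\eta$. As $F$ commutes with $U_\tau$,
$$
\|(I-\Pi_V)F\delta_\tau\|^2\le b\big(\|w\|^2+\|u\|^2-2\langle(I-\Pi_V)w,U_\tau u\rangle\big)\le(2+10\eta)b.
$$
With (\ref{tail}), this yields
\begin{equation}\label{bias}
\langle B_0\delta_\tau,\delta_\tau\rangle\ge\|\delta_\tau\|^2-2b-o(b)\qquad\text{whenever }\bar\tau\notin\mcS.
\end{equation}

We turn to the random terms of (\ref{decomp}). Apply the Gaussian tail bound and (\ref{ZV}) at the points of $\mcG'$, and discretize. With probability tending to one, for all $\tau\in\mcT$ and $B\in\{B_0,P\}$,
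$$
2\sigma|\langle B\delta_\tau,\zeta_\tau\rangle|\le C\sigma\sqrt\ell\,(\|\delta_\tau\|+\sigma^2)\le\eta\|\delta_\tau\|^2+o(b),
\qquad \sigma^2|Z_{F\Pi_VF}(\tau)|=o(b).
$$
By Proposition~\ref{prop1} and (\ref{calib}), with probability tending to one we also have
\begin{align*}
\sigma^2Z_W(\tau)&\ge-8sb/d-o(b)&&\text{for all }\tau,\\
\sigma^2Z_P(\tau)&\ge-C\sigma^2(K/\eta)^{d/2}\log\ell=-o(b)&&\text{whenever }\bar\tau\in\mcS.
\end{align*}
On these events, (\ref{decomp}), (\ref{tail}) and (\ref{bias}) give
\begin{align*}
S_{B_0}(\tau)&\ge(1-\eta)\|\delta_\tau\|^2-(r_\sigma^*)^2-o(b)&&\text{if }\bar\tau\notin\mcS,\\
S_P(\tau)&\ge(1-\eta)\|\delta_\tau\|^2-o(b)&&\text{if }\bar\tau\in\mcS.
\end{align*}
Since $\|\delta_\tau\|\ge ar_\sigma^*$ for all $\tau$, we obtain $\min_\tau\max_BS_B(\tau)\ge(a^2-1-o(1))(r_\sigma^*)^2>b\,\ell^{-1/4}$. The test therefore rejects.

\subsection{Proof of Corollary~\ref{cor1}}

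Take a grid of the rectangle with $O(\ell^4)$ points and step at most $\ell^{-2}$, containing its corners. Let $\phi$ be the maximum of the tests $\phi_{s',L'}$ over the grid. Its type I error is $O(\ell^4\exp(-\ell^{1/4}))=o(1)$. Given $(s,L)$, choose a neighboring grid point with $s'\le s$ and $L'\ge L$. The corresponding Sobolev ball contains $\Sigma$. By (\ref{rstar}), the ratio of the two thresholds is $\exp(O(\ell\cdot\ell^{-2}))\to1$. Theorem~\ref{thm1}, applied to $(s',L')$ with $(1+a)/2$ in place of $a$, controls the type II error.

\subsection{Proof of Theorem~\ref{thm2}}

We begin with a reduction that does not use {\bf[C1]} and will serve again for Theorem~\ref{thm4}. Let $A\ge0$ be a trace class operator and $\pi$ a probability on $\mcT$. We consider two priors. Under $\pi_0$, the variables $f\sim\mathcal N(0,A)$ and $\tau\sim\pi$ are independent and $g=U_\tau f$. Under $\pi_1$, $f$ and $g$ are independent with law $\mathcal N(0,A)$.

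Put $M_\tau=U_\tau A/\sigma^2$ and assume that $\|M_\tau\|\le1/4$ on the support of $\pi$. Let $\QQ$ be the law of two independent white noises $(x,y)$, and $\QQ_\tau$ the law of two jointly Gaussian white noises with $\EE[\langle y,\varphi\rangle\langle x,\varphi'\rangle]=\langle\varphi,M_\tau\varphi'\rangle$.

\begin{lemma}\label{lem4}
The densities $\mcL_\tau=d\QQ_\tau/d\QQ$ exist, and
\begin{equation}\label{det}
\log\EE_\QQ[\mcL_\tau\mcL_{\tau'}]=\sum_{k\ge1}\frac1k\Tr\big[(M_{\tau'}M_\tau^*)^k\big].
\end{equation}
Moreover, with $\bar\mcL=\int\mcL_\tau\,\pi(d\tau)$ and the supremum taken over the support of $\pi$,
\begin{equation}\label{red}
\gamma_\sigma(\rho)\ge1-\pi_0(\mcF_0^c)-\pi_1(\mcF_1(\rho)^c)-\EE_\QQ|\bar\mcL-1|-\frac C{\sigma^2}\sup_\tau\|U_\tau AU_\tau^*-A\|_\HS.
\end{equation}
\end{lemma}

\begin{proof}
In finite dimension, the densities of $\mathcal N(0,I+G)$ and $\mathcal N(0,I+G')$ with respect to $\mathcal N(0,I)$ have inner product $\det(I-GG')^{-1/2}$ when $\|G\|,\|G'\|\le1/4$. Here $G$ has zero diagonal blocks and off-diagonal blocks $M_\tau^*$ and $M_\tau$, so the inner product is $\det(I-M_{\tau'}M_\tau^*)^{-1}$. This is (\ref{det}). In general $M_\tau$ is Hilbert--Schmidt, so the finite-dimensional likelihood ratios form a martingale bounded in $L_2(\QQ)$, and the formula passes to the limit.

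Consider the Markov kernel $(x,y)\mapsto(\sigma x+f_1,\sigma y+f_2)$, where $f_1,f_2$ are independent with law $\mathcal N(0,A)$. It maps $\QQ$ to the law of the data under $\pi_1$. It maps $\QQ_\tau$ to a centered Gaussian law whose covariance agrees with that of the data under $\pi_0$ given $\tau$, except that the block of $Y$ is $\sigma^2I+A$ instead of $\sigma^2I+U_\tau AU_\tau^*$. The covariance of the data is at least $\sigma^2I$. By Pinsker's inequality, the total variation distance between these two Gaussian laws is therefore at most the last term of (\ref{red}). Markov kernels do not increase total variation, and (\ref{red}) follows by comparing the minimax error with the Bayes error.
\end{proof}

Fix $\epsilon>0$ with $1-\epsilon>a^2$. We take $\pi$ uniform on $\mcG$ and
$$
A=\kappa W,\qquad\kappa=(1-\epsilon)\sigma^2\sqrt{2H}/\|W\|_\HS\asymp bK^{-d}.
$$
The last term of (\ref{red}) is zero.

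\paragraph{Support of the priors.} By (\ref{weyl}) and (\ref{calib}),
$$
\EE\|\Lambda^sf\|^2=K^{2s}\kappa\Tr(W-W^2)\sim(1-\epsilon)L^2,\qquad
\EE\|f\|^2=\kappa\Tr W\sim(1-\epsilon)(r_\sigma^*)^2/2.
$$
The ratio of the variance to the squared mean is $O(K^{-d})$ for both variables. Hence $\pi_0(\mcF_0)\to1$. Under $\pi_1$, the process $\langle g,U_\tau f\rangle$ has the law of $\kappa\langle\xi',U_\tau W\xi\rangle$. By Proposition~\ref{prop1}, its supremum is at most $C\kappa K^{d/2}\sqrt\ell=o(b)$ with probability tending to one. So $\mcD(f,g)^2\ge(1-\epsilon-o_P(1))(r_\sigma^*)^2$, and $\pi_1(\mcF_1(ar_\sigma^*))\to1$.

\paragraph{The likelihood ratio.} The operator $A_0=A/\sigma^2$ satisfies
$$
\|A_0\|_\HS^2=2(1-\epsilon)^2H,\qquad\|A_0\|\le C\sqrt\ell\,K^{-d/2},\qquad\|A_0^2\|_\HS\le C\ell K^{-d/2}.
$$
Let $r_j$ be its eigenvalues. Under $\QQ_\tau$, the coordinates of $x$ and $U_\tau^*y$ in its eigenbasis form independent pairs with correlations $r_j$. Thus $\log\mcL_\tau$ has the law of
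$$
\tfrac12\sum_j\big\{-\log(1-r_j^2)+r_j(z_j^2-z_j'^2)\big\},
$$
with independent standard Gaussians $z_j,z_j'$. Its mean is $(1-\epsilon)^2H+o(1)$ and its variance is at most $2H$. By Chebyshev's inequality, $\mcL_\tau'=\mcL_\tau\mathbf 1\{\log\mcL_\tau\le(1-\epsilon)H\}$ satisfies $\EE_\QQ\mcL_\tau'\to1$, uniformly in $\tau$.

Fix $\tau\in\mcG$ and let $\mcS=\{\tau'\in\mcG:\Tr(U_{\tau'}A_0^2U_\tau^*)>1/\ell\}$. If $|\mcS|\ge n_0$, then Lemma~\ref{lem2} would give
$$
\ell^{-1}<\Tr(U_\mcS A_0^2U_\tau^*)\le\|U_\mcS\|_\HS\|A_0^2\|_\HS\le C\ell^{-3/2},
$$
which is impossible. So $|\mcS|<n_0$. For $\tau'\in\mcS$ we use $\EE_\QQ[\mcL_\tau'\mcL_{\tau'}']\le e^{(1-\epsilon)H}$. For $\tau'\notin\mcS$ we use (\ref{det}), in which the terms with $k\ge2$ sum to at most $\|A_0^2\|_\HS^2=o(1)$. The average $\bar\mcL'$ of the $\mcL'_\tau$ therefore satisfies
$$
\EE_\QQ[(\bar\mcL')^2]\le\frac{n_0\,e^{(1-\epsilon)H}}{|\mcG|}+e^{1/\ell+o(1)}=1+o(1),
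$$
because $|\mcG|\ge ce^H$. Hence $\bar\mcL'\to1$ in $L_2(\QQ)$. Since $\bar\mcL\ge\bar\mcL'$ and $\EE_\QQ\bar\mcL=1$, we get $\EE_\QQ|\bar\mcL-1|\to0$. The theorem follows from (\ref{red}).

\section{Proofs of results stated in Section~\ref{sec4}}

\subsection{Proof of Theorem~\ref{thm3}}

Write $r=r_\sigma=K^{-s}$ and now let $\delta_\tau=Pg-U_\tau Pf$. For $f,g\in\Sigma$, the norms $\|\delta_\tau\|$ and $\|g-U_\tau f\|$ differ by at most $Cr$. Moreover, $2^{-i_*}K^{-1}\|\nabla Pf\|\le Lr$. Indeed, $\|\nabla Pf\|\le L$ if $s\ge1$, and $\|\nabla Pf\|\le LK^{1-s}$ if $s<1$. By (\ref{lip}),
\begin{equation}\label{approx}
\Big|\min_{\tau\in\mcG_{i_*}}\|\delta_\tau\|-\mcD(f,g)\Big|\le Cr.
\end{equation}
Let $\zeta=(P\xi,P\xi')$, a standard Gaussian vector of dimension $O(K^d)$, and let $T_\tau\zeta=P\xi'-U_\tau P\xi$. Then
$$
S(\tau)=\|\delta_\tau\|^2+2\sigma\langle\delta_\tau,T_\tau\zeta\rangle+\sigma^2Z(\tau),
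$$
where $Z(\tau)$ is the centered quadratic form in $\zeta$ with matrix $B_\tau=T_\tau^*T_\tau$. We have $\|T_\tau\|\le C$ and, by (\ref{lip}), $\|B_\tau-B_{\tau'}\|\le CKd_\infty(\tau,\tau')$. Hilbert--Schmidt norms are at most $CK^{d/2}$ times operator norms.

Put $H_i=(2^iK)^{d/\beta}$, so that $\log|\mcG_i|\le CH_i$. Since $\beta\ge s\vee1$,
$$
H_{i_*}\le C(K^{d/\beta}+r^{-d/\beta})\le CK^d.
$$
For $1\le i\le i_*$, link each point of $\mcG_i$ to a nearest point of $\mcG_{i-1}$. Apply (\ref{chaos}), with $x$ a large multiple of $H_i$, to the increments of $Z$ along these links, and with $i=0$ to the values of $Z$ on $\mcG_0$. With probability at least $1-2\sum_ie^{-H_i}=1-o(1)$,
$$
\max_{\tau\in\mcG_{i_*}}|Z(\tau)|\le C\sum_{i=0}^{i_*}2^{-i}(K^dH_i)^{1/2}\le CK^{(d+d/\beta)/2},
$$
where the last step uses $\beta>d/2$. By the Gaussian tail bound, with probability tending to one, all $\tau\in\mcG_{i_*}$ also satisfy
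$$
2\sigma|\langle\delta_\tau,T_\tau\zeta\rangle|\le C\sigma\|\delta_\tau\|H_{i_*}^{1/2}\le\tfrac12\|\delta_\tau\|^2+C\sigma^2H_{i_*}.
$$
The two terms of (\ref{rnon}) ensure that $\sigma^2K^{(d+d/\beta)/2}\le r^2$ and $\sigma^2r^{-d/\beta}\le r^2$. As $K^{d/\beta}\le K^{(d+d/\beta)/2}$, we obtain
$$
\big|S(\tau)-\|\delta_\tau\|^2\big|\le\tfrac12\|\delta_\tau\|^2+Cr^2\qquad\text{for all }\tau\in\mcG_{i_*}.
$$
In view of (\ref{approx}), it suffices to choose $t$ large and then $a$ large.

\subsection{Proof of Theorem~\ref{thm4}, first assertion}

We apply Lemma~\ref{lem4}. Let $J$ be the least integer such that $K:=2^{J\beta}\ge\sigma^{-4/(4s+d+d/\beta)}$, and put $h=2^{-J}=K^{-1/\beta}$. Let $\psi$ be a smooth even probability density supported in the unit ball, and let $\psi_K$ be the periodization of $K^d\psi(K\cdot)$. We take for $A$ the convolution with
$$
\Psi=\kappa\,\psi_K*\psi_K,\qquad\kappa=c_0K^{-2s-d}.
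$$
Here $c_0\in(0,1)$ will be chosen small, and the constants $c,C$ below do not depend on it. Put
$$
\lambda=\kappa^2K^d/\sigma^4\le c_0^2h^{-d}.
$$
Since $\beta>1$, the quantity $\lambda K^{-d}$ is bounded by a negative power of $K$. In particular, $\|M_\tau\|^2\le C\lambda K^{-d}\to0$.

\paragraph{The random deformation.} Fix $\alpha\in(1,\beta-d/2)$. Let $\chi$ be smooth, supported in $(-1,1)^d$ and equal to one on $[-\frac12,\frac12]^d$. Let $\vartheta_{j,z}$, for $1\le j\le J$ and $z\in(\ZZ/2^j\ZZ)^d$, be independent and uniform on $[-1,1]^d$. We let $\pi$ be the law of $\tau=\id+u$, where
$$
u(x)=c_1h^{\beta-\alpha}\sum_{j=1}^J2^{-j\alpha}\sum_{z\in\ZZ^d}\vartheta_{j,z}\,\chi(2^jx-z).
$$
At each level the supports have bounded overlap. Hence $[u_i]_\beta\le Cc_1\sum_{j\le J}(2^jh)^{\beta-\alpha}\le R$ for a suitable constant $c_1>0$. As $\alpha>1$, we also have
\begin{equation}\label{small}
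\sup|u|+\sup\|Du\|\le Ch^{\beta-\alpha}=o(h^{d/2}),\qquad\sup|D^iu|\le C_ih^{1-i}\le C_iK^{i-1}\quad(i\ge1).
\end{equation}
Thus $\tau\in\mcT_\beta(R)$.

\paragraph{Support of the priors.} The field $f\sim\mathcal N(0,A)$ satisfies $\EE|D^if(x)|^2\le C_ic_0K^{2i-2s}$ for all $x$ and $i\ge0$. By the chain rule and (\ref{small}), so does $f\circ\tau$. For any smooth $w$ and $k\ge1$,
\begin{equation}\label{interp}
\|\Lambda^sw\|^2\le k^{2s}\|w\|^2+k^{2s-2\lceil s\rceil}\|\Lambda^{\lceil s\rceil}w\|^2.
\end{equation}
Taking $k=K$ and using Markov's inequality, we find that under both priors $(f,g)\in\Sigma^2$ with probability at least $1-Cc_0$.

Let $\nu^2=\Tr A\asymp c_0K^{-2s}$. We have $\|A\|\le\kappa$ and $\|A\|_\HS\le C\kappa K^{d/2}$. By Anderson's inequality and (\ref{chaos}), every fixed $w\in L_2$ satisfies
$$
\pi_1(\|g-w\|\le\nu/2)\le\pi_1(\|g\|\le\nu/2)\le e^{-cK^d}.
$$
By {\bf[D2]}, $\mcT$ has a $(K\log K)^{-1}$-net of cardinality $\exp(o(K^d))$. Conditioning on $f$, we see that $\|g-U_\tau f\|>\nu/2$ on this net with probability tending to one. By (\ref{lip}), passing from the net to $\mcT$ costs $C\|\nabla f\|/(K\log K)=o_P(\nu)$. Therefore
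$$
\pi_0(\mcF_0^c)+\pi_1(\mcF_1(\nu/4)^c)\le Cc_0+o(1).
$$

\paragraph{The marginal law of $Y$.} The kernel of $U_\tau AU_\tau^*-A$ is $\Psi(\tau x-\tau y)-\Psi(x-y)$. It vanishes when $d_\mcM(x,y)>4/K$ and is otherwise bounded by $C\kappa K^d\sup\|Du\|$. By (\ref{small}),
$$
\sigma^{-4}\|U_\tau AU_\tau^*-A\|_\HS^2\le C\lambda\sup\|Du\|^2=o(1).
$$

\paragraph{Reduction to an occupation measure.} Let $\tau=\id+u$ and $\tau'=\id+u'$ be in the support of $\pi$. Let $\mu$ be the Lebesgue measure of $\{x\in\TT^d:|u(x)-u'(x)|\le8/K\}$. We claim that, uniformly in $\tau,\tau'$,
\begin{equation}\label{overlap}
\log\EE_\QQ[\mcL_\tau\mcL_{\tau'}]\le C\lambda\mu+o(1).
\end{equation}
The operator $\Gamma=M_{\tau'}M_\tau^*$ has kernel $\Gamma(x,y)=\sigma^{-4}(\Psi*\Psi)(\tau'x-\tau y)$. This kernel is bounded by $C\lambda$, vanishes unless $d_\mcM(\tau'x,\tau y)\le4/K$, and satisfies $\int|\Gamma(x,y)|\,dy\le C\lambda K^{-d}$. Write
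$$
\Tr\Gamma^k=\int\Gamma(x_1,x_2)\cdots\Gamma(x_k,x_1)\,dx_1\cdots dx_k.
$$
Bounding the last factor by $C\lambda$ and integrating over $x_k,\ldots,x_2$ gives $|\Tr\Gamma^k|\le C\lambda(C\lambda K^{-d})^{k-1}$. So there is a fixed integer $q$ for which the terms of (\ref{det}) with $k>q$ sum to $o(1)$.

Let $k\le q$ and suppose that the integrand is nonzero. With $x_{k+1}=x_1$, the increment $x_{i+1}-x_i$ is congruent modulo $\ZZ^d$ to
$$
z_i=u'(x_i)-u(x_{i+1})+e_i,\qquad|e_i|\le4/K.
$$
The sum of the $z_i$ is in $\ZZ^d$ and is $o(1)$, so it is zero. Let $w=u'(x_1)-u(x_1)$ and $\varepsilon=\max_i|z_i-w|$. Then $|w|\le\varepsilon$ and $|z_i|\le2\varepsilon$, so all $x_i$ are within $2q\varepsilon$ of $x_1$. By (\ref{small}), $\varepsilon\le4/K+o(1)\varepsilon$, whence $|w|\le8/K$. Thus $x_1$ is confined to a set of measure $\mu$, and $|\Tr\Gamma^k|\le C\lambda\mu(C\lambda K^{-d})^{k-1}$. This proves (\ref{overlap}).

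\paragraph{Moments of the occupation measure.} Fix $u'$, draw $u$ from the prior, and let $\mathcal E(x)$ be the event $|u(x)-u'(x)|\le8/K$. Take $x_1,\ldots,x_k\in\TT^d$ with $k\ge2$, and let $\delta$ be the sup-norm distance on the torus from $x_k$ to $\{x_1,\ldots,x_{k-1}\}$.

If $\delta\ge2h$, choose $j\in\{2,\ldots,J\}$ with $2^{1-j}\le\delta<2^{2-j}$. Some bump of level $j$ equals one at $x_k$ and vanishes at $x_1,\ldots,x_{k-1}$. Condition on all coefficients except the one of this bump. Then $\mathcal E(x_1),\ldots,\mathcal E(x_{k-1})$ are determined, while $u(x_k)$ is uniform on a cube of side $2c_1K^{-1}(2^jh)^{-\alpha}$. Hence
$$
\pi\Big(\bigcap_{i\le k}\mathcal E(x_i)\Big)\le C\min\{1,(h/\delta)^{\alpha d}\}\;\pi\Big(\bigcap_{i<k}\mathcal E(x_i)\Big),
$$
and this is trivially true for $\delta<2h$ too. As $\alpha>1$, the integral of the minimum over $x_k$ is at most $C(k-1)h^d$. The same argument with $j=1$ gives $\pi(\mathcal E(x_1))\le Ch^{\alpha d}$. By Fubini's theorem,
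$$
\EE\mu^k\le(k-1)!\,(Ch^d)^k\,h^{(\alpha-1)d},\qquad k\ge1.
$$
Since $\lambda h^d\le c_0^2$, for $c_0$ small enough we obtain
$$
\EE\,e^{C\lambda\mu}\le1+h^{(\alpha-1)d}\sum_{k\ge1}(C'c_0^2)^k=1+o(1).
$$
By (\ref{overlap}), $\EE_\QQ\bar\mcL^2\le1+o(1)$, so $\EE_\QQ|\bar\mcL-1|\to0$. Now (\ref{red}) yields $\liminf\gamma_\sigma(\nu/4)\ge1-Cc_0$. As $\nu\asymp\sqrt{c_0}\,\sigma^{4s/(4s+d+d/\beta)}$, the assertion follows.

\subsection{Proof of Theorem~\ref{thm4}, second assertion}

\paragraph{A submodel.} Let $k=\sigma^{-2/(2\beta+d)}$, and let now $\psi$ be smooth, supported in the unit ball, with $[\psi]_\beta=1$. Choose $n\asymp k^d$ points $x_j\in[-\frac18,\frac18]^d$ at mutual distances at least $C_0/k$, with $C_0\ge6$. For $\theta\in[-2,2]^n$, let $w_\theta$ be the periodization of
$$
Rk^{-\beta}\sum_{j=1}^n\theta_j\psi\big(k(x-x_j)\big).
$$
If $C_0$ is large enough, then $[w_\theta]_\beta\le R$ for all $\theta\in[-1,1]^n$. Indeed, a H\"older quotient at points of two different supports is at most $CR(C_0-2)^{-(\beta-\lceil\beta\rceil+1)}$, and any other quotient is that of a single bump.

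Let $f_0$ be a smooth periodic function equal to the first coordinate wherever that coordinate lies in $[-\frac38,\frac38]$. Put $f=c_2f_0$ and $g_\theta=c_2(f_0+w_\theta)$. By (\ref{interp}) and $\beta\ge s$, we can fix $c_2>0$ so that $f,g_\theta\in\Sigma$ for all $\theta\in[-2,2]^n$ and $c_3:=c_2R\|\psi\|\le1/2$. For $\theta\in[-1,1]^n$ we have $g_\theta=f\circ\tau$ with $\tau=\id+(w_\theta,0,\ldots,0)\in\mcT_\beta(R)$. In this submodel, the data reduce by sufficiency to $n$ independent variables with laws $\mathcal N(c_3\theta_j,1)$.

\paragraph{Two priors.} Let $q=\lceil\ell\rceil$ and $y=1+q^{-2}$. Let $l_0,\ldots,l_q$ be the values at $y$ of the Lagrange polynomials with nodes $t_i=\cos(i\pi/q)$. Their sum is one and their signs alternate. So $\sum_i|l_i|$ is the value at $y$ of the Chebyshev polynomial of degree $q$, which is at most $\cosh\sqrt2<3$. The measures
$$
\sum_i(l_i)_+\,\delta_{t_i}\qquad\text{and}\qquad\delta_y+\sum_i(-l_i)_+\,\delta_{t_i},
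$$
where $\delta_t$ is a Dirac mass, have the same moments up to order $q$ and total mass at most two. Normalizing gives probabilities $\mu_0$ and $\mu_1$ with $\mu_0([-1,1])=1$ and $\mu_1(\{y\})\ge1/2$. We draw the $\theta_j$ independently from $\mu_0$ under the null and from $\mu_1$ under the alternative.

Expand the two mixtures of $\mathcal N(c_3\theta_j,1)$ in Hermite polynomials. Since $|c_3\theta_j|\le1$, the Cauchy--Schwarz inequality bounds their total variation distance by $(\sum_{i>q}1/i!)^{1/2}\le(q!)^{-1/2}$. The two laws of the data are therefore at distance at most $n(q!)^{-1/2}\to0$.

\paragraph{Separation.} Under the second prior, at least $n/4$ of the $\theta_j$ equal $y$ with probability tending to one. Let $\tau=\id+u\in\mcT_\beta(R)$ be arbitrary. As $\sup|u|\le1/8$, we have $g_\theta-f\circ\tau=c_2(w_\theta-u_1)$ on the disjoint balls $B(x_j,3/k)$. For $j$ with $\theta_j=y$, put
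$$
\omega(z)=R^{-1}k^\beta u_1(x_j+z/k),\qquad\varepsilon=\|y\psi-\omega\|_{L_2(B(0,3))},
$$
so that $[\omega]_\beta\le1$. Let $\varphi_t$ be a standard nonnegative mollifier of radius $t\le1$. Computing seminorms on $B(0,2)$, where that of $\psi$ is still one, we get
$$
y\le y[\psi-\psi*\varphi_t]_\beta+[(y\psi-\omega)*\varphi_t]_\beta+[\omega*\varphi_t]_\beta
\le Ct+C\varepsilon\,t^{-\lceil\beta\rceil-d/2}+1.
$$
The choice $t=cq^{-2}$ with $c$ small gives $\varepsilon\ge c'q^{-p}$. Summing over these $j$,
$$
\|g_\theta-f\circ\tau\|^2\ge c\,nk^{-2\beta-d}q^{-2p}\ge c'k^{-2\beta}\ell^{-2p}.
$$
Since $\tau$ was arbitrary and $k^{-\beta}=\sigma^{2\beta/(2\beta+d)}$, the assertion follows.

\end{document}
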